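# Exact normal mass of a vortex core in Fermi superfluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recent simulations traced the inertia of a vortex in a Fermi superfluid to the normal component in its core, whose amount has so far been obtained only numerically or from models. We compute this amount exactly within Bogoliubov–de Gennes theory, at any interaction strength. At zero temperature a planar vortex holds $\varepsilon_F^2/(3\bar\Delta^2)$ normal atoms, where $\varepsilon_F$ is the Fermi energy and $\bar\Delta$ the bulk pairing field. The core profile enters only through an additive even integer, which vanishes under an explicit condition. In the mass law $\mathfrak m=\alpha(\xi/R)^2$, this gives $\alpha=\pi^2/6$ in two dimensions. In three dimensions it replaces the fitted value $1.5(1)$ by a closed formula for the whole BCS–BEC crossover, with BCS limit $2\pi^2/15$. The normal mass has no logarithmic dependence on the system size, and each quasiparticle bound to the core shifts the count by an odd integer.

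---

*Introduction* — Some properties of a defect can be determined without looking inside it. A well-known example is the fermion number of a soliton, which is fixed, up to an integer, by the fields far away from it [1]. In this Letter we show that the same is true of the normal fluid carried by a vortex in a Fermi superfluid.

This quantity is central to the debate on the vortex mass, for which displaced fluid, core states and collective modes have led to different estimates [2–4]. Richaud *et al.* [5] extracted a mass from the transverse oscillations of a simulated vortex and found that it matches the mass of the normal component in the core. Their data cover a window of couplings on the Bardeen–Cooper–Schrieffer (BCS) side, and they fix the prefactor of the mass law by a fit. Levrouw, Takeuchi and Tempere [6,7] then followed the normal mass up to the Bose–Einstein condensate (BEC) regime with an effective field theory. They obtained a mass that grows logarithmically with the system size, even at zero temperature. Thus neither the value of the normal mass nor its locality has been settled.

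We settle both within Bogoliubov–de Gennes (BdG) theory. Our starting point is the conserved combination $L_z-N/2$ of angular momentum and atom number. Its value for an entire trapped gas is known to be given by a spectral asymmetry [8–10]. The new step is to determine the part that belongs to the vortex. As with the Magnus force [11], the answer can be read off far from the axis. Complete proofs are in the Supplementary Information, and we set $\hbar=k_B=1$.

*Massive vortices and their normal component* — Consider a singly quantized vortex at the origin of a planar gas of fermions with mass $m$. Its quasiparticles are governed by

$$
H=\begin{pmatrix}h&\Delta(r)e^{i\varphi}\\ \Delta(r)e^{-i\varphi}&-h\end{pmatrix},\qquad h=-\frac{\nabla^2}{2m}-\mu(r). \tag{1}
$$

Here $\mu(r)$ is the chemical potential minus the external and mean-field potentials. This form includes the superfluid local density approximation (SLDA) with bare effective mass used in Ref. [5]. We do not need to know which functional produced the profiles, and we assume only the following.

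1. The functions $\mu(r)$ and $\Delta(r)e^{i\varphi}$ are smooth on the plane, and $\Delta$ is real.
2. For every $n\ge0$, $r^n\partial_r^n(\mu-\bar\mu)$ and $r^n\partial_r^n(\Delta-\bar\Delta)$ tend to zero as $r\to\infty$. The outer medium is a superfluid ($\bar\Delta>0$) or a vacuum ($\bar\Delta=0$, $\bar\mu<0$).
3. No level lies exactly at zero energy.

Following Ref. [5], the superfluid density is defined from the current by $\boldsymbol j=\rho_s\boldsymbol v_s$, with $\boldsymbol v_s=\hat{\boldsymbol\varphi}/(2mr)$. The normal density and the number of normal atoms are then

$$
\rho_n=\rho-2mr\,j_\varphi,\qquad N_n=\lim_{r\to\infty}\int_{r'<r}\rho_n\,d^2r', \tag{2}
$$

where $\rho$ and $\boldsymbol j$ include states of all energies.

In a disk of radius $R$ with $N_s$ superfluid atoms, the relevant ratio is $\mathfrak m=N_n/N_s$. It is parametrized as

$$
\mathfrak m=\alpha\,(\xi/R)^2,\qquad \xi=\frac{k_F}{\pi m\bar\Delta}. \tag{3}
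$$

The three-dimensional simulations of Ref. [5] gave $\alpha=1.5(1)$. If $mN_n$ is the inertial mass, as they indicate, the massive point-vortex model [12] predicts oscillations at the frequency $1/(\alpha m\xi^2)$ for $R\gg\xi$.

*Weighing a vortex from the bulk* — Define

$$
\mathcal N(\mu,\Delta)=\frac{\big(\mu+\sqrt{\mu^2+\Delta^2}\big)^2}{12\Delta^2}, \tag{4}
$$

extended by its limit, zero, when $\Delta=0$ and $\mu<0$.

**Theorem.** Under assumptions 1–3, the ground state of Eq. (1) has the following properties.

(a) At large $r$,

$$
\rho_n(r)=\frac1{2\pi r}\frac{d}{dr}\,\mathcal N\big(\mu(r),\Delta(r)\big)+O(r^{-3}). \tag{5}
$$

(b) The limit in Eq. (2) exists and equals

$$
N_n=\mathcal N(\bar\mu,\bar\Delta)+\eta . \tag{6}
$$

The number $\eta$ is an even integer. Under a continuous deformation of the profiles it can change only when a level crosses zero energy.

(c) If $\bar\Delta>0$ and

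$$
r\sqrt{\Delta'(r)^2+\mu'(r)^2}\le\Delta(r)\quad\text{for all }r, \tag{7}
$$

then assumption 3 holds automatically and $\eta=0$.

Equation (6) is our main result. It involves no expansion in $\bar\Delta/\varepsilon_F$, and the core may vary on the scale of the Fermi wavelength.

The mechanism is as follows. With $\tau_i$ the Pauli matrices, the operator $K=-i\partial_\varphi-\tau_3/2$ commutes with $H$ and takes half-odd-integer values. Each channel $K$ is a one-dimensional insulator, in which the Doppler shift $K/(2mr^2)$ acts as an electrostatic potential. The charge within a radius $r$ is fixed, up to an integer, by the polarization at $r$, which scales as $K/r^3$. The normal density weights each channel by $K$, and channels up to $|K|\sim k_Fr$ contribute. The sum therefore tends to a constant that depends only on the bulk.

Condition (7) holds, for example, for constant $\mu$ and any increasing concave profile such as $\bar\Delta\tanh(r/r_c)$, whatever the core radius and the coupling. It is only a sufficient condition, and we have not shown that self-consistent profiles obey it. For those, Eq. (6) still applies, while $\eta=0$ rests on the numerical finding that an elementary vortex has no spectral asymmetry [10,13]. We take $\eta=0$ from here on.

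In two dimensions the bulk density is $\bar\rho=m(\bar\mu+\sqrt{\bar\mu^2+\bar\Delta^2})/2\pi$, and $\varepsilon_F=\pi\bar\rho/m$. Using $N_s\simeq\pi R^2\bar\rho$ for a wide disk, we obtain at every coupling

$$
\boxed{N_n=\frac{\varepsilon_F^2}{3\bar\Delta^2},\qquad \alpha_{\rm 2D}=\frac{\pi^2}{6}.} \tag{8}
$$

A straight vortex line is a collection of planar problems with chemical potentials $\mu(r)-k_z^2/2m$. Condition (7) is the same for all of them. Summing over $k_z$ gives

$$
\boxed{\alpha_{\rm 3D}=\frac{2\pi^2}{15}\frac{\bar\mu}{\varepsilon_F}+\frac{\pi^3}{40\,k_Fa}\left(\frac{\bar\Delta}{\varepsilon_F}\right)^2.} \tag{9}
$$

In mean-field theory $a$ is the scattering length. For other functionals, including the SLDA, it is the length defined from $\bar\mu$ and $\bar\Delta$ by Eq. (S.14). The known mean-field equation of state [14] gives these values:

| $1/k_Fa$ | $-\infty$ | $-1$ | $0$ |
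|---|---|---|---|
| $\alpha_{\rm 3D}$ | $2\pi^2/15=1.316$ | $1.22$ | $0.78$ |

The BCS-side values lie 12–19% below the central value fitted in Ref. [5]. That fit refers to a finite slab with an energy cutoff, and we have not identified the origin of the difference. Equation (9) also covers the deep BCS and strongly interacting regimes, where the oscillation frequency could not be extracted.

Two further consequences follow. First, $N_n$ converges, so the zero-temperature logarithm in the internal mass of Refs. [6,7] is absent in BdG theory. It arises there from taking $\rho_s\propto|\Delta(r)|^2$ with a coefficient frozen at its bulk value, which gives $\rho_n$ a $1/r^2$ tail. The logarithm due to the depletion of the total density is a separate effect, and it remains.

Second, the domain of integration matters. For a gas surrounded by vacuum, Eq. (6) gives $N-2L_z=\eta$ for the whole cloud, which is the known sum rule [10]. In a wide disk, the positive content of the core is therefore cancelled by a negative layer at the wall. The normal mass of the vortex is the integral taken up to a radius between the two.

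*Thermal and spin-polarized cores* — Let $(u_n,v_n)$ be the positive-energy eigenstates of $H$, with quantum numbers $K_n$ and occupations $f_{n\sigma}$. Then

$$
\rho_n=\rho_n^{(0)}-2\sum_{n,\sigma}K_nf_{n\sigma}\left(|u_n|^2+|v_n|^2\right), \tag{10}
$$

where $\rho_n^{(0)}$ refers to the quasiparticle vacuum of the same $H$. The theorem applies to $\rho_n^{(0)}$ however much the excitations deform the core. As long as no level crosses zero, each bound quasiparticle thus changes $N_n$ by exactly $-2K_n$.

The Caroli–de Gennes–Matricon (CdGM) levels [15] have $K=-\frac12,-\frac32,\dots$, so they add $1,3,\dots$ normal atoms. If $p$ excess atoms of one spin fill the lowest $p$ levels of a planar core, $N_n$ increases by exactly $p^2$.

At temperatures $T\ll\bar\Delta$ we may neglect the states near and above the gap edge, whose occupation is exponentially small. For the equally spaced ladder $E=\omega_0|K|$, each planar problem then gains

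$$
\delta N_n=\sum_{l\ge0}\frac{2(2l+1)}{e^{(l+1/2)\omega_0/T}+1}\simeq
\begin{cases}2e^{-\omega_0/2T},&T\ll\omega_0,\\[2pt] \pi^2T^2/3\omega_0^2,&T\gg\omega_0.\end{cases} \tag{11}
$$

This accounts for two observations in Ref. [5]. At $T=0$ the normal density was found to differ from the density of CdGM states, and indeed its integral is a bulk property. It was also found to grow with temperature, and this initial growth does come from the CdGM states.

*Conclusions and Outlook* — We have determined the normal content of a vortex core in closed form across the BCS–BEC crossover. It is finite, it is set by the bulk density and pairing field, and core excitations change it in integer steps. The result is exact for Hamiltonians of the form (1), which do not include order-parameter fluctuations.

We have not derived the equality between this normal mass and the dynamical inertia, which remains a numerical finding of Ref. [5]. Our formulas make it testable without fit parameters. In the BCS limit it requires an oscillation frequency $3\bar\Delta^2/\varepsilon_F$ in two dimensions and $15\bar\Delta^2/4\varepsilon_F$ in three. It also requires that two functionals with the same bulk density and pairing field give the same frequency, even if their cores differ. Kopnin's mass [3] scales as $1/\omega_0$ and does depend on the core, so such a comparison would distinguish the two pictures.

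---

# Supplementary Information

## S.1 Methods

The proof compares the vortex with a reference system whose center has been emptied over a large radius $L$. The reference system varies slowly everywhere, so a gradient expansion gives its normal content up to $O(1/L)$. We then show that the two systems differ by an integer.

### A. Phase-space calculus

We identify operators with their Weyl symbols $A(\boldsymbol r,\boldsymbol k)$, which are $2\times2$ matrices. We write $\mathrm{tr}$ for the matrix trace, $\int_k=\int d^2k/(2\pi)^2$, and

$$
\{A,B\}=\partial_{\boldsymbol r}A\cdot\partial_{\boldsymbol k}B-\partial_{\boldsymbol k}A\cdot\partial_{\boldsymbol r}B .
$$

In fixed units, let $\langle k\rangle=(1+k^2)^{1/2}$ and $\langle r\rangle=(\lambda^2+r^2)^{1/2}$, with $\lambda\ge1$. The class $\Sigma^{p,q}$ consists of the symbols with

$$
|\partial_{\boldsymbol r}^\beta\partial_{\boldsymbol k}^\gamma A|\le C_{\beta\gamma}\langle r\rangle^{p-|\beta|}\langle k\rangle^{q-|\gamma|}.
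$$

We write $O_n$ for an element of $\Sigma^{-n,-n}$. We use three standard results.

**(P1)** [16] If $A\in\Sigma^{p,q}$ and $B\in\Sigma^{p',q'}$, their operator product has the Moyal expansion $A\star B=AB+\frac i2\{A,B\}+\cdots$. The term of order $n$, and the remainder after all lower orders, lie in $\Sigma^{p+p'-n,\,q+q'-n}$. The same holds with additional powers of the weight $\Lambda=\langle k\rangle^2+|\omega|$.

**(P2)** [16] Operators in $\Sigma^{0,0}$ are bounded. Those in $\Sigma^{p,q}$ are compact if $p,q<0$. They are trace class if $p,q<-2$, with trace $\int d^2r\int_k\mathrm{tr}\,A$.

**(P3)** [17] If an operator in $\Sigma^{0,0}$ is invertible on $L^2$, its inverse lies in $\Sigma^{0,0}$. The bounds on the inverse are controlled by its norm and by the bounds on the original symbol.

All these estimates are uniform in $\lambda$ and $\omega$, because the structural constants of the weights are.

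### B. Reference system and densities

Let $\chi$ be a smooth monotonic step with $\chi(x)=0$ for $x\le1$ and $\chi(x)=1$ for $x\ge2$. Define $H_L$ by Eq. (1) with the profiles

$$
\Delta_L=\chi(r/L)\,\Delta,\qquad \mu_L=-1+\chi(r/2L)\,(\mu+1). \tag{S.1}
$$

It equals $H$ for $r\ge4L$, and it equals the vacuum Hamiltonian $H_0=\tau_3(k^2/2m+1)$ for $r\le L$. With $\lambda=L$, its symbol is bounded in $\Sigma^{0,2}$ uniformly in $L$.

For large $L$, the eigenvalues of the matrix $H_L(\boldsymbol r,\boldsymbol k)$ exceed $c\langle k\rangle^2$ in modulus, with $c>0$. For $r\le2L$ this follows from $\mu_L=-1$, and for $r\ge2L$ from assumption 2. By (P1) and (P2), the pointwise matrix inverse inverts $H_L$ up to an operator of norm $O(1/L)$. Hence $H_L$ has a gap that is uniform in $L$. Since $H-H_L$ is a compactly supported potential, zero is outside the essential spectrum of $H$. By assumption 3, $H$ is invertible too.

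The remainder of this subsection and the next apply both to $H$, with $\lambda=1$, and to $H_L$, with $\lambda=L$ and constants independent of $L$. The *outer region* means large $r$ for $H$, and $r\ge L$ for $H_L$.

Put $S=\mathrm{sgn}\,H$, $W=H-H_0$, $G=(H-i\omega)^{-1}$ and $G_0=(H_0-i\omega)^{-1}$. The operator $1+G_0W\in\Sigma^{0,0}$ has the inverse $1-GW$, which is bounded uniformly in $\omega$. By (P3), $G=(1+G_0W)^{-1}G_0$ is a symbol of weight $\Lambda^{-1}$. Therefore

$$
X\equiv S-\tau_3=-\frac1\pi\int_{-\infty}^{\infty}GWG_0\,d\omega\ \in\Sigma^{0,-2}. \tag{S.2}
$$

In the outer region, $G\star(H-i\omega)=1$ shows that $G$ differs from the matrix inverse of $H(\boldsymbol r,\boldsymbol k)-i\omega$ by $\langle k\rangle^2\Lambda^{-2}O_1$. Integrating over $\omega$ gives

$$
S(\boldsymbol r,\boldsymbol k)=\mathrm{sgn}\,H(\boldsymbol r,\boldsymbol k)+O_1. \tag{S.3}
$$

The identity $S^2=1$ reads $\tau_3X+X\tau_3=-X^2$. The diagonal entries of $X$ therefore lie in $\Sigma^{0,-4}$, and the following integrals converge.

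Write $S=s_0+\sum_is_i\tau_i$. The ground-state density matrix of the Nambu field $(\psi_\uparrow,\psi_\downarrow^\dagger)$ is $(1-S)/2$. With $\ell=(\boldsymbol r\times\boldsymbol k)_z$, this gives

$$
\rho=\int_k(1-s_3),\qquad m\boldsymbol j=-\int_k\boldsymbol k\,s_0,\qquad
\rho_n=\int_k\mathrm{tr}\big[(\ell-\tau_3/2)X\big]. \tag{S.4}
$$

Exciting a spin-up quasiparticle adds $-2|n\rangle\langle n|$ to $S$. Exciting a spin-down one adds $+2$ times the projector on the particle-hole partner of $|n\rangle$, which has quantum number $-K_n$. Since $\ell-\tau_3/2$ is the symbol of $K$, Eq. (10) follows.

### C. Normal density far from the axis

By axial symmetry it suffices to work in one angular sector of the outer region. Choose a real function $\tilde\varphi(\boldsymbol r)\in\Sigma^{0,0}$ equal to $\varphi$ on a neighborhood of this sector, and conjugate all operators by $e^{i\tau_3\tilde\varphi/2}$ to remove the phase of the pairing field. In this subsection $s_0$ and $s_i$ denote the transformed components. In the sector the Hamiltonian becomes $V+d_1\tau_1+d_3\tau_3$, where

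$$
V=\frac{\ell}{2mr^2},\qquad d_1=\Delta=E\sin\theta,\qquad d_3=\frac{k^2}{2m}-\tilde\mu=E\cos\theta,
$$

and $\tilde\mu=\mu-1/(8mr^2)$. The transformation subtracts exactly $\rho\boldsymbol v_s$ from the current, so

$$
\rho_n=2\int_k\ell\,s_0. \tag{S.5}
$$

We find $s_0$ from $S\star S=1$ and $H\star S=S\star H$, as in space-adiabatic perturbation theory [18]. For scalar symbols define

$$
A\circ B=\tfrac12(A\star B+B\star A)=AB+\cdots,\qquad
A\wedge B=-i(A\star B-B\star A)=\{A,B\}+\cdots.
$$

The parts of the two identities that anticommute with $\tau_2$ are

$$
\sum_{b=1,3}\big[2(s_b\circ s_0)\tau_b+i(s_b\wedge s_2)\tau_b\tau_2\big]=0, \tag{S.6}
$$

$$
\sum_{b=1,3}\big[2(d_b\circ s_2)\tau_b\tau_2+i(d_b\wedge s_0)\tau_b+i(V\wedge s_b)\tau_b\big]=0. \tag{S.7}
$$

We expand each product through third order. The retained terms are local, so we may estimate them within the sector. The remainders are $O_4$ in Eq. (S.6) and $\langle k\rangle^2O_4$ in Eq. (S.7).

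Let $\tau_\parallel=\tau_1\sin\theta+\tau_3\cos\theta$ and $\tau_\perp=\partial_\theta\tau_\parallel$. They satisfy $\tau_\parallel\tau_2=-i\tau_\perp$ and $\tau_\perp\tau_2=i\tau_\parallel$. Equation (S.3) gives $S=\tau_\parallel+O_1$, so $s_0$ and $s_2$ are $O_1$. We now improve this estimate in three steps.

1. Equation (S.6) gives $s_0=O_2$.
2. Equation (S.7) then becomes $i(\{V,\theta\}-2Es_2)\tau_\perp=\langle k\rangle^2O_3$. Since $V\in\Sigma^{-1,1}$, it follows that $s_2=O_2$.
3. Equation (S.6) now gives $s_0=O_3$. Using it once more, $(2s_0-\{\theta,s_2\})\tau_\parallel=O_4$.

Altogether,

$$
2s_0=\Big\{\theta,\frac{\{V,\theta\}}{2E}\Big\}+O_4. \tag{S.8}
$$

The remainder contributes $O(r^{-3})$ to Eq. (S.5), because $\langle k\rangle^{-3}$ is integrable in the plane.

The angle $\theta$ depends only on $r$ and $|\boldsymbol k|$, so $\{\theta,\ell\}=0$. In terms of the radial and azimuthal components of $\boldsymbol k$, define

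$$
F=\frac{\ell\{V,\theta\}}{2E}=-\frac{k_\varphi^2}{2mrE}\frac{\partial\theta}{\partial k_r},\qquad
\frac{\partial\theta}{\partial k_r}=-\frac{\Delta k_r}{mE^2}.
$$

The leading part of $\rho_n$ is $\int_k\{\theta,F\}$. After an integration by parts in $\boldsymbol k$, it equals $\nabla\cdot\boldsymbol J$ with $\boldsymbol J=-\int_kF\,\partial_{\boldsymbol k}\theta$. This field is radial, and its flux is

$$
2\pi rJ_r=\frac{\pi}{m^3}\int_k\frac{k_r^2k_\varphi^2\Delta^2}{E^5}
=\frac{\Delta^2}{4}\int_0^\infty\frac{\epsilon^2\,d\epsilon}{[(\epsilon-\tilde\mu)^2+\Delta^2]^{5/2}}
=\mathcal N(\tilde\mu,\Delta). \tag{S.9}
$$

To check the last equality, note that both sides vanish as $\tilde\mu\to-\infty$. Both also have the third derivative $\frac12\Delta^2(\tilde\mu^2+\Delta^2)^{-5/2}$ with respect to $\tilde\mu$.

Replacing $\tilde\mu$ by $\mu$ changes $\rho_n$ by $O(r^{-4})$. This proves part (a) and the existence of $N_n$.

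For $H_L$, Eq. (5) holds uniformly on $r\ge L$, and $\mathcal N(\mu_L,\Delta_L)$ vanishes at $r=L$. For $r\le L$ we have $W=0$, so every term in the Moyal expansion of Eq. (S.2) vanishes. There $\rho_n=O(L^{-n})$ for every $n$. Integrating over the plane gives

$$
N_n[H_L]=\mathcal N(\bar\mu,\bar\Delta)+O(1/L). \tag{S.10}
$$

### D. The core contributes an integer

We return to the original gauge and fix $L$. All products in this subsection are operator products. Put $S_L=\mathrm{sgn}\,H_L=\tau_3+X_L$, and let

$$
D=S-S_L,\qquad Y=S+S_L .
$$

Both operators commute with $K$. The analogue of Eq. (S.2) for $D$ contains the compactly supported factor $H-H_L$, so $D\in\Sigma^{-\infty,-2}$. Its diagonal entries lie in $\Sigma^{-\infty,-4}$, because $\tau_3D+D\tau_3=-XD-DX_L$. Equation (S.4) and (P2) then give

$$
N_n[H]-N_n[H_L]=\mathrm{Tr}_{L^2}\,\mathrm{tr}\,(KD), \tag{S.11}
$$

since the Moyal corrections to the symbol of $KD$ are total derivatives.

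We now use the algebra of a pair of projections [19]. From $S^2=S_L^2=1$ we have $DY=-YD$ and $D^2+Y^2=4$. Hence

$$
4KD=KD^3+[KDY,\tau_3]+\tfrac12[KDY,\,Y-2\tau_3]. \tag{S.12}
$$

The first commutator has zero matrix trace. In the second, both factors are bounded and both products lie in $\Sigma^{-\infty,-3}$. The products are therefore trace class and have equal traces. Thus Eq. (S.11) equals $\frac14\mathrm{Tr}(KD^3)$, where $KD^3\in\Sigma^{-\infty,-5}$ is trace class.

The operator $D$ is compact and self-adjoint, with norm at most $2$. For $0<|x|<2$, the operator $Y$ maps its eigenspace with eigenvalue $x$ bijectively onto the one with eigenvalue $-x$, and preserves $K$. These eigenvalues cancel in the trace. With $D_K$ the restriction of $D$ to channel $K$, we are left with

$$
N_n[H]-N_n[H_L]=2\sum_KK\nu_K\equiv\eta,\qquad
\nu_K=\dim\ker(D_K-2)-\dim\ker(D_K+2). \tag{S.13}
$$

Only finitely many $\nu_K$ are nonzero. Particle-hole conjugation reverses the signs of $D$ and $K$, so $\nu_{-K}=-\nu_K$. Hence $\eta=4\sum_{K>0}K\nu_K$ is even.

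Each $\nu_K$ is the Fredholm index of a pair of projections [19]. It is constant under norm-continuous changes that keep their difference compact. By the resolvent formula, $S$ and $S_L$ depend continuously in norm on the profiles as long as $H$ and $H_L$ stay invertible. Therefore $\eta$ is independent of $L$ for large $L$, and it can change only when $H$ acquires a zero mode. Letting $L\to\infty$ in Eqs. (S.10) and (S.13) proves part (b).

### E. Vortex lines

For a line we sum the planar result over $k_z$ and remove the cutoff on $k_z$ last. Put

$$
\zeta=\frac{k_z^2}{2m}-\bar\mu,\qquad E_z=\sqrt{\zeta^2+\bar\Delta^2},\qquad w=E_z-\zeta .
$$

The number of normal atoms per unit length and the bulk density are

$$
n_n=\frac1{12\pi\bar\Delta^2}\int_0^\infty w^2\,dk_z,\qquad
\bar\rho=\frac{m}{2\pi^2}\int_0^\infty w\,dk_z .
$$

The mean-field gap equation is

$$
-\frac\pi a=\int_0^\infty\Big(\frac{k_z^2}{mE_z}-2\Big)dk_z. \tag{S.14}
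$$

Using $dw/dk_z=-k_zw/(mE_z)$ and $w(E_z+\zeta)=\bar\Delta^2$, one finds

$$
\frac{d}{dk_z}\Big[k_z\Big(5w^2-8\bar\mu w+\frac{4k_z^2w}{m}-4\bar\Delta^2\Big)\Big]
=5w^2-8\bar\mu w+2\bar\Delta^2\Big(\frac{k_z^2}{mE_z}-2\Big).
$$

The square bracket vanishes at zero. It also vanishes at infinity, since $w=m\bar\Delta^2/k_z^2+O(k_z^{-4})$. Integration gives

$$
n_n=\frac{4\pi\bar\mu\bar\rho}{15m\bar\Delta^2}+\frac1{30a}. \tag{S.15}
$$

With $\alpha=n_n/(\pi\bar\rho\xi^2)$ and $\bar\rho=k_F^3/3\pi^2$, this is Eq. (9).

## S.2 Robustness of the bulk formula

### A. Absence of zero modes

Assume $\bar\Delta>0$ and condition (7), and suppose that $H\psi=0$. The relation $\psi=-H_L^{-1}(H-H_L)\psi$ shows that $\psi$ is smooth and rapidly decaying. By particle-hole symmetry we may take $K=l+\frac12$ with $l\ge0$.

Write $\psi=(u\,e^{i(l+1)\varphi},v\,e^{il\varphi})$, with $u$ and $v$ real, and let $h_l$ be the restriction of $h$ to angular momentum $l$. Then

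$$
h_{l+1}u=-\Delta v,\qquad h_lv=\Delta u .
$$

The raising operator $Q=\partial_r-l/r$ satisfies $h_{l+1}Q-Qh_l=\mu'$. Its matrix element between $u$ and $v$, with measure $r\,dr$, gives

$$
-\langle\Delta v,Qv\rangle-\langle u,Q(\Delta u)\rangle-\langle u,\mu'v\rangle=0 .
$$

Integrating the terms containing $vv'$ and $uu'$ by parts, we obtain

$$
\int_0^\infty\!\big[(2K\Delta-r\Delta')u^2+(2K\Delta+r\Delta')v^2-2r\mu'uv\big]dr=0. \tag{S.16}
$$

The quadratic form in the integrand has eigenvalues $2K\Delta\pm r\sqrt{\Delta'^2+\mu'^2}$. They are nonnegative by condition (7), because $2K\ge1$. They are strictly positive at large $r$ by assumption 2. Thus $u=v=0$ at large $r$, and uniqueness for the radial equations gives $\psi=0$.

### B. Vanishing of the integer

Lower $\mu(r)$ by a constant until $\mu(r)\le-1$ everywhere. Condition (7) is unaffected, so $H$ stays invertible. The corresponding $H_L$ is invertible along this compact path if $L$ is large enough.

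Next, scale $\Delta$ to zero. During this step $\tau_3H+H\tau_3=2h\ge2$, and likewise for $H_L$, so both remain invertible. At the end $S=S_L=\tau_3$, and every $\nu_K$ vanishes. By the invariance established in Sec. S.1 D, $\eta=0$ for the original vortex. This proves part (c). ∎

### C. Independent check in the molecular limit

In the planar BEC limit, Eq. (8) can be recovered without the BdG equations. Consider molecules with binding energy $E_b$, center of mass $\boldsymbol x$ and separation $\boldsymbol y$. Their internal wave function is proportional to the modified Bessel function $K_0(\sqrt{mE_b}\,y)$, so $\overline{y^2}=2/(3mE_b)$.

An atom at $\boldsymbol x+\boldsymbol y/2$ has mean momentum $\hat{\boldsymbol z}\times\boldsymbol x/(2x^2)$. It therefore contributes $1-2\ell=-\boldsymbol y\cdot\boldsymbol x/(2x^2)$ to Eq. (2). Count the atoms with a smooth radial weight $g$ that falls from one to zero far outside the core. Expanding $g$ to first order in $\boldsymbol y$ gives

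$$
N_n=-\frac{\bar\rho\,\overline{y^2}}{8}\int\frac{g'(x)}{x}\,d^2x=\frac{\pi\bar\rho\,\overline{y^2}}{4}=\frac{\varepsilon_F}{6E_b}.
$$

Since $\bar\Delta^2=2\varepsilon_FE_b$ in planar mean-field theory [20], this equals $\varepsilon_F^2/(3\bar\Delta^2)$, in agreement with Eq. (8).
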